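# The order of the torsion fibres of a Kummer surface: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the order, as a constant cycle curve, of every smooth torsion fibre of $\mathrm{Kum}(E_1\times E_2)\to E_1/\pm$. The proof consists of a bilinear symbol, one integral, and an elementary lemma on lattices. It recovers a theorem of Huang in every case where that theorem is true, and settles the case Huang excluded. As stated, Huang's theorem fails for certain isogenous curves with complex multiplication, and we give an explicit counterexample.

## 1. Introduction

We work over $\mathbb C$, and Chow groups have integer coefficients. On a projective K3 surface $X$, all points lying on rational curves have the same class $c_X\in \mathrm{CH}_0(X)$ [BV]. Let $C\subset X$ be an integral curve with generic point $\eta_C$. Following Huybrechts [Huy, §3], $C$ is a *constant cycle curve* if
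$$[\eta_C]-c_X\in \mathrm{CH}_0(X_{\mathbb C(C)})$$
is torsion. Its *order* $\operatorname{ord}(C)$ is the order of this class.

Let $E_1,E_2$ be elliptic curves and let $X=\mathrm{Kum}(E_1\times E_2)$. For $t\in E_1$ with $2t\ne0$, let $E_t\cong E_2$ be the fibre of $X\to E_1/\pm\cong\mathbb P^1$ over $\pm t$. Put $d(n)=n/\gcd(n,2)$. If $t$ has order $n$, then $2t$ has order $d(n)$.

### Previous results

Let $t$ have order $n>2$. Huybrechts [Huy, Lemma 6.5], who credits the example to Voisin, showed that $E_t$ is a constant cycle curve of order dividing $n$. The main theorem of Huang [Hua, Theorem 1.1] is the following assertion.

> **(H)** $\operatorname{ord}(E_t)=d(n)$, except possibly when $E_1,E_2$ are non-isomorphic, isogenous with complex multiplication (CM), and $4\mid n$.

To my knowledge, Huang's is the only argument for (H) in the literature. It uses the injectivity of the Abel–Jacobi map on torsion cycles of codimension two [CTSS], which rests on the Merkurjev–Suslin theorem. It also uses a comparison of intermediate Jacobians through the Kummer lattice, an analysis of product cycles on $E_1\times E_2\times E_2$, and a separate congruence computation when $4\mid n$.

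### What is new

Write $E_j=\mathbb C/\Lambda_j$. For subgroups $L,M\subset\mathbb C$, let $LM$ be the subgroup generated by all products. Put
$$\mathcal O=\operatorname{End}(E_2)=\{\alpha\in\mathbb C:\alpha\Lambda_2\subset\Lambda_2\},
\qquad
\Lambda=\begin{cases}\mathcal O\Lambda_1&\text{if $E_1,E_2$ are isogenous with CM,}\\ \Lambda_1&\text{otherwise.}\end{cases}$$

**Theorem.** *Let $E_1,E_2$ be any elliptic curves, and let $t=\tau \bmod \Lambda_1$ have finite order $n>2$. Then $E_t$ is a constant cycle curve, and*
$$\operatorname{ord}(E_t)=\text{the order of }2\tau\text{ in }\mathbb C/\Lambda .$$

**Corollary.** *Let $n>2$.*

1. *If $E_1,E_2$ are non-isogenous, or have no CM, or are isomorphic, then $\operatorname{ord}(E_t)=d(n)$ for every $t$ of order $n$.*
2. *Suppose $E_1,E_2$ are isogenous with CM. Let $f_j$ be the conductor of $\operatorname{End}(E_j)$, and put $m=f_1/\gcd(f_1,f_2)$. Then $\operatorname{ord}(E_t)=d(n)$ for every $t$ of order $n$ if and only if $\gcd(d(n),m)=1$.*
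3. *If $\Lambda_1=n\mathbb Z+i\mathbb Z$, $\Lambda_2=\mathbb Z[i]$ and $\tau=1$, then $t$ has order $n$ and $\operatorname{ord}(E_t)=1$.*

Part 3 with $n=3$ shows that **(H) is false as stated**: the exception cannot be confined to $4\mid n$. The Theorem proves every true instance of (H) and gives the exact order in all other cases, including the excluded one. Section 6 locates the error in [Hua].

The proof uses none of the four ingredients listed above, and it does not distinguish cases according to $n$. The counterexample needs only the group law on elliptic curves and some evident rational curves on $X$.

### Standard facts used

Apart from the definition of $c_X$, we use two textbook facts about cycles.

**(A) Localization** ([Blo, Lemma 1A.1], [Ful, Proposition 1.8]). Let $C$ be a smooth projective curve. A $1$-cycle on $X\times C$ whose class restricts to zero in $\mathrm{CH}_0(X_{\mathbb C(C)})$ is rationally equivalent to a sum $\sum_j D_j\times\{y_j\}$, with $D_j$ divisors on $X$ and $y_j\in C$.

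**(B) The Abel–Jacobi map is well defined on rational equivalence classes** ([Voi, vol. I, §12.1 and vol. II, §9.2]). Explicitly, let $W$ be an integral $3$-chain on a smooth projective threefold $Y$, and suppose $\partial W$ is an algebraic $1$-cycle rationally equivalent to zero. Then there is $\xi\in H_3(Y,\mathbb Z)$ with $\int_W\Omega=\int_\xi\Omega$ for every closed form $\Omega$ of type $(3,0)+(2,1)$.

## 2. A bilinear symbol

Let $A=E_1\times E_2$. Let $\varepsilon:\tilde A\to A$ be the blow-up of $A[2]$, let $\pi:\tilde A\to X$ be the quotient by $-1$, and let $q:A\setminus A[2]\to X$ be the induced map. Put $K=\mathbb C(E_2)$, and let $\eta\in E_2(K)$ be the generic point. A complex number used as a point of $E_j$ stands for its class modulo $\Lambda_j$.

Any two $K$-points of $\mathbb P^1$ are rationally equivalent. So for every nonconstant morphism $g:\mathbb P^1\to X$ defined over $\mathbb C$,
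$$[g(x)]=c_X\ \text{ in }\mathrm{CH}_0(X_K)\quad\text{for all }x\in\mathbb P^1(K).\tag{1}$$

For $a\in E_1(K)$ and $b\in E_2(K)$, choose $P\in\tilde A(K)$ above $(a,b)$ and set
$$\{a,b\}=[\pi(P)]-c_X\in\mathrm{CH}_0(X_K).$$
The point $P$ is unique unless $(a,b)\in A[2]$. In that case $P$ lies on an exceptional curve, and every choice gives $0$ by (1).

When $2t\neq0$, the map $y\mapsto q(t,y)$ is an isomorphism $E_2\to E_t$. Hence **$\operatorname{ord}(E_t)$ is the order of $\{t,\eta\}$.**

**Lemma 1.** *The symbol $\{a,b\}$ vanishes if $2a=0$, if $2b=0$, or if $a=\psi b$ for a homomorphism $\psi:E_2\to E_1$. It is additive in each variable.*

*Proof.* In the three cases, $(a,b)$ is a $K$-point of $\{a\}\times E_2$, of $E_1\times\{b\}$, or of the graph of $\psi$. Each of these curves is defined over $\mathbb C$ and is stable under $-1$, with quotient $E_j/\pm\cong\mathbb P^1$. So the map from its strict transform to $X$ factors through $\mathbb P^1$, and (1) gives the vanishing.

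Now fix $b\in E_2(K)$. The embedding $x\mapsto(x,b)$ of the smooth curve $(E_1)_K$ in $A_K$ lifts to $\tilde A_K$. Composing with $\pi$ gives a morphism $h:(E_1)_K\to X_K$, and
$$\{a,b\}=\{a,b\}-\{0,b\}=h_*([a]-[0]).$$
This is additive in $a$, by the group law on $E_1$. The same argument applies to the second variable. ∎

In particular, if $t$ has order $n$, then $d(n)\{t,\eta\}=\{d(n)t,\eta\}=0$, because $d(n)t$ is $2$-torsion. Thus $\operatorname{ord}(E_t)$ divides $d(n)$.

## 3. One integral

**Lemma 2.** *If $\tau\in\mathbb C$ and $\{\tau,\eta\}=0$, then $2\tau\Lambda_2\subset\Lambda_1\Lambda_2$.*

*Proof.* **The chain.** Choose $s\in\mathbb C$ such that the segment $[s,s+\tau]$ misses $\frac12\Lambda_1$. Consider the $3$-chain
$$W:[0,1]\times E_2\to X\times E_2,\qquad (u,y)\mapsto\big(q(s+u\tau,y),\,y\big).$$
Its boundary is the difference of the graphs of $q(s+\tau,\cdot)$ and $q(s,\cdot)$. On $X_K$ this cycle has class $\{s+\tau,\eta\}-\{s,\eta\}=\{\tau,\eta\}=0$. By (A), there is a rational equivalence
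$$\partial W\sim\sum_j D_j\times\{y_j\}.$$
Pushing forward to $X$ gives $\sum_jD_j\sim E_{s+\tau}-E_s\sim0$, since both curves are fibres of $X\to\mathbb P^1$.

Choose paths $\gamma_j$ in $E_2$ from $0$ to $y_j$, and put $W'=\sum_jD_j\times\gamma_j$. Then
$$\partial(W-W')=\partial W-\sum_jD_j\times\{y_j\}+\Big(\sum_jD_j\Big)\times\{0\}\sim0 .$$

**The form.** Let $\omega$ be the holomorphic $2$-form on $X$ with $\pi^*\omega=\varepsilon^*(dz_1\wedge dz_2)$. By the Künneth formula, the periods of $dz_1\wedge dz_2$ lie in $\Lambda_1\Lambda_2$. Since $\pi$ has degree $2$, we have $2H_2(X,\mathbb Z)\subset\pi_*H_2(\tilde A,\mathbb Z)$. So the periods of $\omega$ lie in $\frac12\Lambda_1\Lambda_2$.

Fix $\lambda\in\Lambda_2$. The closed $1$-form $\theta=\operatorname{Im}(\bar\lambda\,dz_2)/\operatorname{area}(E_2)$ on $E_2$ has integer periods and satisfies $\int_{E_2}dz_2\wedge\theta=\lambda$. Hence $\Omega=\omega\wedge\theta$ is a closed form of type $(3,0)+(2,1)$ on $X\times E_2$. By Künneth again, its periods lie in $\frac12\Lambda_1\Lambda_2$.

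**The integral.** A holomorphic $2$-form vanishes on every curve, so $\int_{W'}\Omega=0$. Therefore
$$\int_{W-W'}\Omega=\int_{[0,1]\times E_2}\tau\,du\wedge dz_2\wedge\theta=\tau\lambda .$$
By (B), this number is a period of $\Omega$. Thus $2\tau\lambda\in\Lambda_1\Lambda_2$. ∎

## 4. A lemma on lattices

**Lemma 3.** *If $x\in\mathbb Q\Lambda_1$ and $x\Lambda_2\subset\Lambda_1\Lambda_2$, then $x\in\Lambda$.*

*Proof.* Rescaling $\Lambda_2$ changes neither the hypothesis nor $\Lambda$. So assume $\Lambda_2=\mathbb Z+\mathbb Z\sigma$.

*Case 1: $E_1,E_2$ are not a pair of isogenous CM curves.* Write $x=a+b\sigma$ and $x\sigma=a'+b'\sigma$ with $a,b,a',b'\in\Lambda_1$. That is,
$$\sigma b=x-a,\qquad \sigma(x-b')=a'.$$
Suppose $b$ and $x-b'$ were linearly independent over $\mathbb Q$. They would span $V=\mathbb Q\Lambda_1$, so $\sigma V\subset V$. Then $\sigma$ would be quadratic over $\mathbb Q$, and $V=b(\mathbb Q+\mathbb Q\sigma)$. The curves would be isogenous with CM, a contradiction.

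So $rb=r'(x-b')$ for some coprime integers $r,r'$. Multiplying by $\sigma$ gives $r(x-a)=r'a'$. These two equations show that $r'x$ and $rx$ lie in $\Lambda_1$. Hence $x\in\Lambda_1$.

*Case 2: $E_1,E_2$ are isogenous with CM.* Write $k_2\sigma^2+k_1\sigma+k_0=0$ with integers satisfying $\gcd(k_0,k_1,k_2)=1$. Put $M=k_2(\mathbb Z+\mathbb Z\bar\sigma)$. The group $\Lambda_2M$ is generated by
$$k_2,\qquad k_2\sigma,\qquad k_2\bar\sigma=-k_1-k_2\sigma,\qquad k_2\sigma\bar\sigma=k_0 .$$
So $\Lambda_2M=\mathbb Z+\mathbb Zk_2\sigma$, which contains $1$ and is contained in $\mathcal O$. Therefore
$$x\in x\Lambda_2M\subset\Lambda_1\Lambda_2M\subset\mathcal O\Lambda_1 .\qquad∎$$

## 5. Proof of the Theorem and the Corollary

*Proof of the Theorem.* Since $N\{\tau,\eta\}=\{N\tau,\eta\}$ for all integers $N$, it suffices to prove that
$$\{\tau,\eta\}=0\iff2\tau\in\Lambda\qquad\text{for all }\tau\in\mathbb Q\Lambda_1 .$$
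Lemmas 2 and 3 give "$\Rightarrow$". If $\Lambda=\Lambda_1$, Lemma 1 gives "$\Leftarrow$".

It remains to prove "$\Leftarrow$" for isogenous CM curves. By Lemma 1, for each homomorphism $\phi:E_2\to E_1$, the pairing $(y,y')\mapsto\{\phi y,y'\}$ on $E_2(K)$ is biadditive and vanishes on the diagonal. Hence it is antisymmetric.

Fix an isogeny $\psi:E_2\to E_1$, viewed as a nonzero complex number, and let $\alpha\in\mathcal O$. Antisymmetry for $\phi=\psi\alpha$, and then for $\phi=\psi$, gives
$$\{\psi\alpha y,\eta\}=-\{\psi\alpha\eta,y\}=\{\psi y,\alpha\eta\}.\tag{2}$$
For $\lambda\in\Lambda_1$, take $y=\lambda/(2\psi)$. Since $\lambda/2$ is a $2$-torsion point of $E_1$, we obtain
$$\{\alpha\lambda/2,\eta\}=\{\lambda/2,\alpha\eta\}=0.$$
The numbers $\alpha\lambda/2$ generate $\frac12\Lambda$, so "$\Leftarrow$" follows by additivity. ∎

*Proof of the Corollary.* Put $G=\Lambda/\Lambda_1\subset E_1$. The Theorem says that
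$$\operatorname{ord}(E_t)=\frac{d(n)}{|\langle2t\rangle\cap G|}.$$

1. If the curves are non-isogenous or have no CM, then $G=0$ by definition. If they are isomorphic, then $\Lambda_1$ is a complex multiple of $\Lambda_2$. So $\mathcal O\Lambda_1=\Lambda_1$, and again $G=0$.

2. We have $\operatorname{End}(E_j)=\mathbb Z+f_j\mathcal O_F$, where $\mathcal O_F$ is the ring of integers of the common CM field. For an integer $N$,
$$NG=0\iff N\mathcal O\subset\operatorname{End}(E_1)\iff f_1\mid Nf_2\iff m\mid N .$$
So $G$ has exponent $m$. If $\gcd(d(n),m)=1$, then $\langle2t\rangle\cap G=0$.

   Conversely, suppose a prime $\ell$ divides both $d(n)$ and $m$. Choose $g\in G$ of order $\ell$. Since $E_1[n]\cong(\mathbb Z/n)^2$, there is a point $t$ of order $n$ with $g\in\langle t\rangle$. As $\ell\mid d(n)$, we have $g\in\langle2t\rangle$. So $\operatorname{ord}(E_t)<d(n)$.

3. Here $\mathcal O=\mathbb Z[i]$ and $i\in\Lambda_1$. So $\Lambda=\mathbb Z[i]$, which contains $2\tau$. ∎

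## 6. The counterexample and the error in (H)

The counterexample can be checked from Lemma 1 alone. Take
$$E_1=\mathbb C/(3\mathbb Z+i\mathbb Z),\qquad E_2=\mathbb C/\mathbb Z[i],\qquad t=1 .$$
The point $t$ has order $3$. Since $4\nmid3$, (H) predicts $\operatorname{ord}(E_t)=3$.

Let $\psi:E_2\to E_1$ be induced by $z\mapsto3z$, and take $\alpha=-i$ and $y=i/3$. Then $\psi\alpha y=t$, while $\psi y=i$ is the origin of $E_1$. By (2),
$$\{t,\eta\}=\{0,\alpha\eta\}=0 .$$
So $\operatorname{ord}(E_t)=1$.

The error in [Hua] lies in the proof of its Lemma 4.2, on which the case $4\nmid n$ of its Proposition 4.3 depends. For an isogeny $g:E_1\to E_2$ and a point $y\in E_2$, the two graph decompositions displayed there imply
$$[\Gamma_{g+y}]-[\Gamma_g]=[E_1\times\{y\}]-[E_1\times\{0\}]\quad\text{in }\operatorname{Pic}(E_1\times E_2).$$
Restrict this to $E_1\times\{0\}$. The right side becomes $0$. The left side becomes $g^*([-y]-[0])$, which is nonzero for all but finitely many $y$.

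Huang's application, that every positive integer is the order of a smooth elliptic constant cycle curve, remains valid. For $N\ge2$, take $n=2N$ in part 1 of the Corollary. For $N=1$, use part 3.

## Credits

The symbol of Section 2 is the image on $X$ of the classical bilinear zero-cycle $([a]-[0])\times([b]-[0])$ on $E_1\times E_2$; see [RS]. Love [Lov] and Gazaki–Love [GL] obtain relations among such cycles from rational curves on the Kummer surface and from elliptic and hyperelliptic curves in the product. The idea of detecting the order by an Abel–Jacobi invariant is due to Huybrechts [Huy, §5.2]. Huang [Hua] applied it to these fibres, found the value $d(n)$, and observed that the order can drop when $n=4$. Case 2 of Lemma 3 is the classical proof that a CM lattice is invertible over its endomorphism ring [Cox, §7].

## References

- [BV] A. Beauville, C. Voisin, *On the Chow ring of a K3 surface*, J. Algebraic Geom. 13 (2004), 417–426.
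- [Blo] S. Bloch, *Lectures on Algebraic Cycles*, 2nd ed., Cambridge University Press, 2010.
- [CTSS] J.-L. Colliot-Thélène, J.-J. Sansuc, C. Soulé, *Torsion dans le groupe de Chow de codimension deux*, Duke Math. J. 50 (1983), 763–801.
- [Cox] D. Cox, *Primes of the Form $x^2+ny^2$*, Wiley, 1989.
- [Ful] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.
- [GL] E. Gazaki, J. Love, *Torsion phenomena for zero-cycles on a product of curves over a number field*, arXiv:2204.05876.
- [Hua] J. Huang, *Elliptic constant cycle curves on Kummer surfaces*, arXiv:2506.06260 (June 2025).
- [Huy] D. Huybrechts, *Curves and cycles on K3 surfaces* (with an appendix by C. Voisin), Algebr. Geom. 1 (2014), 69–106; arXiv:1303.4564.
- [Lov] J. Love, *Rational equivalences on products of elliptic curves in a family*, arXiv:2003.02494.
- [RS] W. Raskind, M. Spiess, *Milnor K-groups and zero-cycles on products of curves over p-adic fields*, Compositio Math. 121 (2000), 1–33.
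- [Voi] C. Voisin, *Hodge Theory and Complex Algebraic Geometry I, II*, Cambridge University Press, 2002, 2003.
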